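# Synchronization time of adversarial populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a population game, a controller sends one letter per round to $m$ copies of a nondeterministic finite automaton, and an adversary chooses the transition of each copy. The controller wants to gather all copies in a target state. It is known that one can decide whether the controller wins for every $m$, and that polynomially many rounds then suffice. We determine which logarithmic and polynomial bounds on the number of rounds are decidable.

We characterize the automata that can be synchronized in $O(\log m)$ rounds and show that recognizing them is EXPTIME-complete. Every other automaton needs $\Omega(\log^{1+\gamma}m)$ rounds for some $\gamma>0$. In contrast, synchronization in polylogarithmic time is undecidable. So is synchronization in time $O(\log^\alpha m)$ for each $\alpha>1$, and in time $O(m^\alpha)$ for each $\alpha>0$. Finally, we give an automaton whose synchronization time lies strictly between the polylogarithmic and the polynomial ones.

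## 1 Introduction

*Population control.* Population games were introduced by Bertrand, Dewaskar, Genest, Gimbert and Godbole [1] as an idealized model for the control of a culture of cells. Each of $m$ agents runs the same nondeterministic automaton $\mathcal A$. In each round, Controller sees the states of all agents and names one letter. His opponent, called Agents, then picks a transition on that letter for each agent. Controller wins when all agents are in the target state.

*Synchronization time.* Let $T_{\mathcal A}(m)$ be the number of rounds that Controller needs against $m$ agents, with $T_{\mathcal A}(m)=\infty$ if he cannot win. The following is known.

**Theorem 1 ([1]).** *Deciding whether $T_{\mathcal A}(m)$ is finite for all $m$ is EXPTIME-complete. When it is, $T_{\mathcal A}$ is bounded by a polynomial. The degree of this polynomial cannot be bounded independently of $\mathcal A$.*

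This describes the worst case over all automata. Some automata need $m^2$ rounds while others need about $\log m$, and the difference matters for a large population. We address the problem of deciding how fast a *given* automaton can be synchronized, and in particular whether polylogarithmic time suffices. To our knowledge, this problem was open.

*Related models.* If the agents move at random, almost-sure synchronization of every finite population is decidable [6] and EXPTIME-complete [7]. Our agents are adversarial throughout. Population games are also closely related to the explorable automata of Hazard and Kuperberg [9], whose nondeterminism can be resolved online by a fixed number of parallel tokens. From that point of view, we study how the number of tokens must grow with the length of the input.

*Contributions.* We first characterize logarithmic time. The characterization uses a pattern on pairs of sets of states, which we call *draining*, and the resulting notion of a *reducible* automaton.

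**Theorem 2.** *For every automaton $\mathcal A$, the following are equivalent:*

*i) $T_{\mathcal A}(m)=O(\log m)$;*

*ii) $\mathcal A$ is reducible;*

*iii) $T_{\mathcal A}(m)\le(\log m)^{1+o(1)}$.*

*Deciding whether they hold is EXPTIME-complete.*

Any increase of the exponent makes the problem undecidable.

**Theorem 3.** *Each of the following properties of $\mathcal A$ is undecidable, even among automata for which $T_{\mathcal A}(m)$ is finite for all $m$:*

*i) $T_{\mathcal A}(m)=(\log m)^{O(1)}$;*

*ii) $T_{\mathcal A}(m)=O(\log^\alpha m)$, for any fixed real $\alpha>1$;*

*iii) $T_{\mathcal A}(m)=O(m^\alpha)$, for any fixed real $\alpha>0$.*

There is also no dichotomy between polylogarithmic and polynomial time.

**Theorem 4.** *There is an automaton $\mathcal A$ with $T_{\mathcal A}(m)=2^{(\log m)^{1/2+o(1)}}$.*

All three proofs view a strategy of Agents as $m$ deterministic threads, one of which must survive each input word. For Theorem 2, the hard part is to cover all words by few threads when $\mathcal A$ is not reducible. We use Simon's factorization forests [12], in the manner of his work on tropical matrices [13], to find runs that rarely switch between finitely many fixed strategies. The draining pattern extends the support-based analysis of almost-sure winning under imperfect information [5].

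For Theorems 3 and 4, we pass to a game with a single agent and a blind, randomized Controller. Such games can simulate coin tosses, as shown by Chatterjee, Doyen, Gimbert and Henzinger [4]. We then adapt the competition between two geometric sequences that Gimbert and Oualhadj used for the value 1 problem [8]. Applying it to its own output turns a gap in probability into a gap in time. A second construction moves that gap to any desired exponent.

*Organization of the paper.* Section 2 sets up the games. Section 3 characterizes logarithmic time. Section 4 treats polylogarithmic and intermediate times, and Section 5 treats arbitrary exponents. Section 6 gives the complexity of the decidable case. Proofs that are only sketched or not given in the text appear in full in the Appendix.

## 2 Definitions and examples

*Notation.* We write $\log$ for the logarithm in base 2. The symbol $\top$ always denotes a non-target state that loops on every letter. Controller cannot win once an agent is in $\top$.

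*Population games.*

**Definition 1.** An *automaton* is a tuple $\mathcal A=(Q,\Sigma,I,\delta,f)$, where $Q$ is a finite set of states, $\Sigma$ is a finite nonempty alphabet, $I\subseteq Q$ is a nonempty set of initial states, and $f\in Q$ is the target. Every set $\delta(q,a)\subseteq Q$ is nonempty, and $\delta(f,a)=\{f\}$.

In the game with $m$ agents, Agents first places each agent in $I$, and rounds are then played as in the introduction. The number $T_{\mathcal A}(m)$ is the least $n$ such that Controller can force all agents to be in $f$ after $n$ rounds. It is nondecreasing in $m$.

In [1] there is one initial state and the target need not be absorbing. Either convention simulates the other with one extra round. In one direction, add an initial state from which every letter leads to $I$. In the other, add a letter that sends the old target to a new absorbing one and all other old states to $\top$.

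**Example 1.** Consider the splitting gadget of [1]. From the initial state $q$, the letter $a$ leads to $q_0$ or $q_1$. A letter $b\in\{0,1\}$ sends $q_b$ to $f$ and $q_{1-b}$ to $q$. All other transitions are loops. Controller removes the larger group every second round, so $T(m)=2(\lfloor\log m\rfloor+1)$.

*Resolvers.* A *resolver* is a map $\rho:\Sigma^*\to Q$ with $\rho(\varepsilon)\in I$ and $\rho(wa)\in\delta(\rho(w),a)$. It *survives* $w$ if $\rho(w)\ne f$.

**Lemma 1.** *We have $T_{\mathcal A}(m)>n$ if and only if there are $m$ resolvers such that every word of length $n$ is survived by one of them.*

*Proof.* The $n$-round game is finite, hence determined. A strategy of Agents gives the state of each agent as a function of the letters played so far. It is therefore the same thing as $m$ resolvers. ∎

*Automata with coins.*

**Definition 2.** A *coin automaton* is defined like an automaton, except that $\delta(q,a)$ is a nonempty set of pairs of states, with $\delta(f,a)=\{(f,f)\}$. On reading $a$ in $q$, the agent picks a pair in $\delta(q,a)$, and a fair coin selects one of its two components.

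A resolver now makes its choices as a function of the letters read and of the earlier coin tosses. An ordinary automaton is the special case where all pairs have the form $(p,p)$. A *mixed resolver* is a probability distribution on resolvers.

For a coin automaton $\mathcal G$, the minimax theorem gives
$$
v_{\mathcal G}(n):=\min_{\mu}\max_{\rho}\Pr_{w\sim\mu}[\rho\text{ survives }w]
=\max_{\rho\text{ mixed}}\ \min_{w\in\Sigma^n}\Pr[\rho\text{ survives }w],
$$
where $\mu$ ranges over distributions on $\Sigma^n$. Distributions and mixed resolvers attaining these values are called *optimal for horizon $n$*. Since $f$ is absorbing, both expressions are unchanged if words of length at most $n$ are allowed. Hence $v_{\mathcal G}$ is nonincreasing. We put $\lambda_{\mathcal G}(n)=-\log v_{\mathcal G}(n)$.

The second half of the next lemma is the standard sampling argument that trades random bits for advice; see for instance [2].

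**Lemma 2.** *Let $\mathcal A$ be an ordinary automaton. If $m\,v_{\mathcal A}(n)<1$, then $T_{\mathcal A}(m)\le n$. If $m\,v_{\mathcal A}(n)>n\ln|\Sigma|$, then $T_{\mathcal A}(m)>n$.*

*Proof.* In the first case, take any $m$ resolvers and an optimal distribution on words. By the union bound, some word is survived by none of them.

In the second case, draw $m$ resolvers independently from an optimal mixed resolver. The probability that some word of length $n$ is survived by none is at most $|\Sigma|^n e^{-mv_{\mathcal A}(n)}<1$. In both cases, apply Lemma 1. ∎

Coins can be removed by the technique of [4].

**Lemma 3.** *From a coin automaton $\mathcal G$ one can compute an ordinary automaton $\widehat{\mathcal G}$ and a constant $c$ such that, for all $m,n\ge1$:*

1. *if $\lambda_{\mathcal G}(n)>\log m$, then $T_{\widehat{\mathcal G}}(m)\le2n$;*
2. *if $\lambda_{\mathcal G}(n)+\log n+c\le\log m$, then $T_{\widehat{\mathcal G}}(m)>n$.*

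Call $\mathcal G$ *$s$-fast* if $\lambda_{\mathcal G}(n)\ge n^{s-o(1)}$, and *$s$-slow* if $\lambda_{\mathcal G}(n)\le n^{s+o(1)}$. Taking $n$ to be a power of $\log m$ in Lemma 3 gives the following.

**Corollary 1.** *Let $\alpha>0$. If $\mathcal G$ is $s$-fast and $\alpha s>1$, then $T_{\widehat{\mathcal G}}(m)=O(\log^\alpha m)$. If $\mathcal G$ is $s$-slow and $\alpha s<1$, then $T_{\widehat{\mathcal G}}(m)$ is not $O(\log^\alpha m)$.*

## 3 Draining pairs and logarithmic time

Fix an ordinary automaton $\mathcal A$. In this section, the sets of states denoted by $S$ or $H$ always contain $f$. We write $S\cdot w$ for the set of states reachable from $S$ on $w$, and put $S_0=I\cup\{f\}$.

### 3.1 Draining pairs

The *pair graph* has a vertex $(H,S)$ for all $H\subseteq S$, and edges $(H,S)\xrightarrow{a}(H\cdot a,S\cdot a)$. A letter is *internal* at a vertex if its edge stays in the strongly connected component of that vertex.

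Let $W$ be the largest set of triples $(H,S,q)$, with $q\in S\setminus H$, that has the following property. If $(H,S,q)\in W$ and $a$ is internal at $(H,S)$, then $(H\cdot a,S\cdot a,q')\in W$ for some $q'\in\delta(q,a)$. Thus $W$ lists the positions from which one agent can avoid the smaller set for as long as the pair stays in its component.

**Definition 3.** The pair $(H,S)$ *drains* if $W$ contains no triple $(H,S,q)$. Let $\mathcal K$ be the least family of sets such that:

- $\{f\}\in\mathcal K$;
- if $S\cdot a\in\mathcal K$ for some letter $a$, then $S\in\mathcal K$;
- if $(H,S)$ drains and $H\in\mathcal K$, then $S\in\mathcal K$.

The automaton is *reducible* if $S_0\in\mathcal K$.

**Example 2.** Modify Example 1 so that $b$ sends $q_b$ to a new state $p$, which loops on $a,0,1$. Add a letter that sends $p$ to $f$ and sends $q,q_0,q_1$ to $\top$. The pair $(\{p,f\},\{q,p,f\})$ drains. So $\mathcal K$ contains $\{p,f\}$, then $\{q,p,f\}$, then $\{q,f\}$, and the automaton is reducible.

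### 3.2 Equivalence of reducibility and logarithmic time

**Proposition 1.** *If $\mathcal A$ is reducible, then $\lambda_{\mathcal A}(n)=\Omega(n)$, and hence $T_{\mathcal A}(m)=O(\log m)$.*

*Proof (Sketch).* If $(H,S)$ drains, a random walk in its component pushes an agent into the smaller set, except with exponentially small probability. A derivation of $S_0\in\mathcal K$ uses a fixed number of such walks. ∎

**Proposition 2.** *If $\mathcal A$ is not reducible, then $T_{\mathcal A}(m)=\Omega(\log^{1+\gamma}m)$ for some $\gamma>0$.*

*Proof (Sketch).* The set $W$ provides finitely many deterministic strategies for one agent. We show that every word of length $n$ has a run that avoids $f$ and changes strategy $O(n^{h/(h+1)})$ times, where $h$ depends only on $\mathcal A$. We then use one resolver for each possible schedule of changes. ∎

In Theorem 2, Proposition 1 proves that *ii)* implies *i)*, and Proposition 2 proves that *iii)* implies *ii)*. Clearly *i)* implies *iii)*.

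Smaller bounds are easy to decide. If $S_0\cdot w=\{f\}$ for some word $w$, then $T_{\mathcal A}$ is bounded. Otherwise every word has a run avoiding $f$. One resolver for each sequence of $n+1$ states then gives $T_{\mathcal A}(|Q|^{n+1})>n$, so $T_{\mathcal A}(m)=\Omega(\log m)$.

## 4 Constructing races

Let $\mathcal G=(Q,\Sigma,I,\delta,f_{\mathcal G})$ be a coin automaton. We define a coin automaton $\mathsf R(\mathcal G)$ with three fresh letters: $\mathtt s$ ends a *stage*, $\#$ ends a *block* of stages, and $\mathtt e$ ends the game.

It contains a copy of $Q$, in which $f_{\mathcal G}$ is renamed *out* and is no longer the target. Its other states are *safe*, *try*, *wait*, $\top$ and a new target $f$. Its initial states are those of $I$ together with *try*. The transitions are as follows.

| State | $a\in\Sigma$ | $\mathtt s$ | $\#$ | $\mathtt e$ |
|---|---|---|---|---|
| $q\in Q$, $q\neq$ *out* | as in $\mathcal G$ | *safe* | $f$ | $\top$ |
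| *out* | *out* | any state of $I$ | $f$ | $\top$ |
| *safe* | *safe* | *safe* | any state of $I$ | $\top$ |
| *try* | *try* | coin between *try* and *wait* | $\top$ | $f$ |
| *wait* | *wait* | *wait* | *try* | $f$ |

An agent starting in $I$ is a *runner*. It plays $\mathcal G$ afresh in each stage, and is removed at the end of a block if it has survived none of the stages of that block. An agent starting in *try* is a *probe*. It escapes to $\top$ with probability $2^{-R}$ in a block of $R$ stages. So Controller needs long blocks against probes, and long blocks make runners hard to remove.

**Lemma 4.** *Let $\mathcal G'=\mathsf R(\mathcal G)$.*

1. *If $v_{\mathcal G}(t)\le\eta<1$, then for all integers $R,N\ge1$,*
$$v_{\mathcal G'}\bigl(N(R(t+1)+1)+1\bigr)\le\max\bigl(N2^{-R},\ e^{-N(1-\eta)^R}\bigr).$$
2. *If $v_{\mathcal G}(n)\ge\frac12$, then $v_{\mathcal G'}(n)\ge\frac12$.*
3. *If $v_{\mathcal G}(n)\ge\eta>0$ and $n\ge2$, then $\lambda_{\mathcal G'}(n)\le1+\ln(2n)/\eta$.*

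We reduce from the following undecidable problem (Paz [11]; for this form, Gimbert and Oualhadj [8]). The input is a probabilistic automaton $\mathcal P$ with one initial state and transition probabilities in $\{0,\frac12,1\}$. The question is whether $\mathcal P$ accepts some word with probability greater than $\frac12$. We call $\mathcal P$ *positive* if it does, and *negative* otherwise.

**Proposition 3.** *From $\mathcal P$ one can compute a coin automaton $\mathcal G_3$ such that:*

- *if $\mathcal P$ is positive, then $\mathcal G_3$ is $\frac12$-fast;*
- *if $\mathcal P$ is negative, then $v_{\mathcal G_3}(n)\ge\frac12$ for all $n$.*

*Proof.* View $\mathcal P$ as a coin automaton without choices. Add a letter that sends accepting states to a new target and the other states to $\top$, and call the result $\mathcal G_0$. Put $\mathcal G_{i+1}=\mathsf R(\mathcal G_i)$.

If $\mathcal P$ is negative, then $v_{\mathcal G_0}\ge\frac12$ everywhere, and Lemma 4(2) carries this to $\mathcal G_3$. Suppose that $\mathcal P$ is positive. We apply Lemma 4(1) three times.

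*First application.* There are $t$ and $p>\frac12$ with $v_{\mathcal G_0}(t)\le1-p$. Take $N=\lceil Rp^{-R}\rceil$. Both terms of the maximum tend to $0$ as $R$ grows, so $v_{\mathcal G_1}(n)\to0$.

*Second application.* Fix $\epsilon\in(0,\frac14)$, and choose $t$ with $v_{\mathcal G_1}(t)\le1-2^{-\epsilon}$. Take $N=\lceil R2^{\epsilon R}\rceil$. For large $R$, this gives $v_{\mathcal G_2}(n)\le2^{-R/2}$ for some $n\le2^{2\epsilon R}$. Since $\epsilon$ is arbitrary, the least $t$ with $v_{\mathcal G_2}(t)\le1/(2L)$ is $L^{o(1)}$.

*Third application.* Let $L\ge4$ be an integer. Take this $t$, together with $R=2L$, $\eta=1/R$ and $N=4L$. Since $(1-1/R)^R\ge\frac14$, we get
$$v_{\mathcal G_3}(n)\le\max(4L\,2^{-2L},e^{-L})\le2^{-L}\qquad\text{for some }n\le L^{2+o(1)}.$$
As $\lambda_{\mathcal G_3}$ is nondecreasing, $\mathcal G_3$ is $\frac12$-fast. ∎

By Corollary 1 and Lemma 3(2), the automaton $\widehat{\mathcal G_3}$ satisfies
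$$
T(m)=O(\log^3m)\ \text{ if $\mathcal P$ is positive},\qquad
T(m)=\Omega(m)\ \text{ if $\mathcal P$ is negative}.\tag{1}
$$
Hence property *i)* of Theorem 3 is undecidable.

The same construction gives Theorem 4. In the Appendix we build a coin automaton $\mathcal H$ whose value decays roughly like $1/\log n$, and we show that $\widehat{\mathsf R(\mathcal H)}$ has the stated synchronization time.

## 5 The case of arbitrary exponents

### 5.1 Powers of the logarithm

Let $\mathcal G$ and $\mathcal H$ be coin automata with disjoint alphabets. The coin automaton $\mathsf A(\mathcal G,\mathcal H)$ is their union, with the two targets merged into one state $f$, and with new states *wait* and $\top$. Each of $\mathcal G,\mathcal H$ ignores the letters of the other, and *wait* ignores both alphabets. There are two fresh letters.

| State | $\#$ | $\mathtt e$ |
|---|---|---|
| non-target state of $\mathcal G$ | any state of $I_{\mathcal G}$ | $\top$ |
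| non-target state of $\mathcal H$ | $\top$ | $\top$ |
| *wait* | *wait* or any state of $I_{\mathcal H}$ | $f$ |

The initial states are those of $\mathcal G$, those of $\mathcal H$, and *wait*. A runner must now survive $\mathcal G$ in every block. A probe picks one block and escapes if it survives $\mathcal H$ there.

**Lemma 5.** *Let $0\le s<\theta\le1$ and $r=\theta/(1-s+\theta)$.*

1. *If $s>0$, $\mathcal G$ is $s$-fast and $\mathcal H$ is $\theta$-fast, then $\mathsf A(\mathcal G,\mathcal H)$ is $r$-fast.*
2. *If $\mathcal G$ is $s$-slow and $\mathcal H$ is $\theta$-slow, then $\mathsf A(\mathcal G,\mathcal H)$ is $r$-slow.*

Call an open interval $(a,b)$ with $0\le a<b<1$ a *gap* if the following holds. From $\mathcal P$ one can compute a coin automaton that is $b$-fast when $\mathcal P$ is positive and $a$-slow when $\mathcal P$ is negative.

**Proposition 4.** *Every real number in $(0,1)$ lies in a gap.*

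*Proof.* By Proposition 3, $(0,\frac12)$ is a gap. Let $\mathcal C$ be the one-letter coin automaton in which each step tosses a coin between the initial state and the target. Then $\lambda_{\mathcal C}(n)=n$, so $\mathcal C$ is both $1$-fast and $1$-slow.

Put $g(s)=1/(2-s)$. By Lemma 5 with $\mathcal H=\mathcal C$, if $(a,b)$ is a gap, then so is $(g(a),g(b))$. The map $g$ is increasing and sends $\frac{k}{k+1}$ to $\frac{k+1}{k+2}$. Hence $(\frac k{k+1},\frac{k+1}{k+2})$ is a gap for every $k\ge0$.

It remains to cover the numbers $\frac k{k+1}$ for $k\ge1$. Consider $\mathsf A(\mathcal G_3,\mathsf A(\mathcal G_3,\mathcal C))$, with disjoint copies of $\mathcal G_3$. For positive $\mathcal P$, apply Lemma 5(1) with $s=\frac12$ and $\theta=\frac23$. For negative $\mathcal P$, apply Lemma 5(2) with $s=0$ and $\theta=\frac12$. This shows that $(\frac13,\frac47)$ is a gap. It contains $\frac12$, so its images under the iterates of $g$ contain the remaining numbers. ∎

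For $\alpha>1$, choose a gap containing $1/\alpha$. Corollary 1 then shows that property *ii)* of Theorem 3 is undecidable.

### 5.2 Polynomial bounds

**Lemma 6.** *From ordinary automata $\mathcal A$ and $\mathcal B$ one can compute an automaton $\mathcal A\otimes\mathcal B$ such that*
$$
T_{\mathcal A\otimes\mathcal B}(m)\le(T_{\mathcal A}(m)+1)(T_{\mathcal B}(m)+1)
\quad\text{and}\quad
T_{\mathcal A\otimes\mathcal B}(2m)\ge T_{\mathcal A}(m)\,T_{\mathcal B}(m).
$$

Given $\alpha>0$, take the product of $k>\alpha$ copies of $\widehat{\mathcal G_3}$. By (1), its time is polylogarithmic if $\mathcal P$ is positive, and $\Omega(m^k)$ if $\mathcal P$ is negative. Hence property *iii)* is undecidable.

Finally, an automaton with $T(m)=\infty$ for some $m$ has none of the three properties, and such automata can be recognized by Theorem 1. So an algorithm for the remaining automata would give an algorithm for all of them. This completes the proof of Theorem 3.

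## 6 Complexity of logarithmic synchronization

The pair graph has at most $3^{|Q|}$ vertices. Its components, the greatest fixed point $W$ and the least fixed point $\mathcal K$ are computable in time polynomial in the size of this graph and of $\mathcal A$. Thus reducibility is in EXPTIME. The next proposition completes the proof of Theorem 2.

**Proposition 5.** *Deciding whether $T_{\mathcal A}(m)=O(\log m)$ is EXPTIME-hard.*

The results can also be stated in terms of tokens. Let $N_{\mathcal A}(n)$ be the least number of resolvers such that each word of length $n$ is survived by one of them, or $\infty$ if there is no such number. By Lemma 1, $N_{\mathcal A}(n)\le m$ if and only if $T_{\mathcal A}(m)>n$. Theorem 2 and (1) therefore give the following.

**Corollary 2.** *It is EXPTIME-complete to decide whether $N_{\mathcal A}(n)\ge2^{\Omega(n)}$. It is undecidable whether $N_{\mathcal A}(n)$ is bounded by a polynomial.*

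## 7 Conclusion

Among the bounds $\log^\alpha m$ and $m^\alpha$ with $\alpha>0$, the decidable ones for adversarial population control are exactly the bounds $\log^\alpha m$ with $\alpha\le1$. Logarithmic time has a finite certificate and is separated from all slower rates by a power of $\log m$. Beyond it, the time can depend on the exact acceptance probabilities of a simulated probabilistic automaton.

We have not described the set of all possible growth rates. It would also be useful to find classes of automata for which polylogarithmic time is decidable.

## Appendix

## A Proofs of Section 2: Removing coins

*Proof of Lemma 3.* The automaton $\widehat{\mathcal G}$ has states $Q\cup(Q\times Q)$, the same initial states and target as $\mathcal G$, and two fresh letters $0,1$. From $q\ne f$ on $a\in\Sigma$, an agent may move to $(p,p')$ or to $(p',p)$, for any $(p,p')\in\delta(q,a)$. From $(p_0,p_1)$, the letter $b\in\{0,1\}$ leads to $p_b$. All other transitions are loops. By Lemma 2, it suffices to prove
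$$v_{\widehat{\mathcal G}}(2n)\le v_{\mathcal G}(n)\le v_{\widehat{\mathcal G}}(n).$$

For the first inequality, draw $a_1\cdots a_n$ from an optimal distribution for $\mathcal G$. Play $a_1b_1\cdots a_nb_n$, where the $b_i$ are independent fair bits. Whichever order the agent gives to a pair, the next bit selects each component with probability $\frac12$. A resolver of $\widehat{\mathcal G}$ thus acts as a resolver of $\mathcal G$, with the same probability of survival.

For the second inequality, fix a word of length $n$. Until the agent reaches $f$, the letters that it does not ignore form a prefix of a sequence $a_1b_1a_2b_2\cdots$ determined by the word.

The agent simulates a mixed resolver of $\mathcal G$ that is optimal for horizon $n$. When this resolver picks $(p_0,p_1)$, the agent draws a private fair bit $z$ and moves to $(p_z,p_{1-z})$. After the next bit $b$, it is in $p_{b\oplus z}$, and it reports $b\oplus z$ as the coin toss. These reported tosses are independent and fair. So the agent survives with probability at least $v_{\mathcal G}(n)$. ∎

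## B Proofs of Section 3: Logarithmic time

*Proof of Proposition 1.* We prove the following for every $S\in\mathcal K$, by induction on its derivation. There is a constant $C$ such that, for every integer $L\ge1$, some distribution on words of length at most $CL$ lets every resolver started in $S$ survive with probability at most $C2^{-L}$. For $S=S_0$ this gives $\lambda_{\mathcal A}(n)=\Omega(n)$, and Lemma 2 gives the bound on $T_{\mathcal A}$.

For $\{f\}$, use the empty word. For the second rule, prefix the letter $a$. For the third rule, let $(H,S)$ drain, with $H\in\mathcal K$. We may assume $H\ne S$.

A triple $(H,S,q)$ can be outside $W$ only if some letter is internal at $(H,S)$. So the component of $(H,S)$ contains a cycle, and each of its vertices has an internal letter. No triple over this component belongs to $W$, since following an internal path to $(H,S)$ would give a triple of $W$ over $(H,S)$.

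Compute $W$ by repeatedly deleting the triples that violate its defining property, and let $d$ be the number of deletion rounds. A deleted triple $(H',S',q)$ has an internal letter $a$ such that each $q'\in\delta(q,a)$ either lies in $H'\cdot a$ or gives a triple deleted earlier. Hence, against any resolver and after any history, some sequence of at most $d$ internal letters brings the agent into the smaller set of the current pair. Once there, the agent stays in the smaller set.

Now walk from $(H,S)$ for $kd$ steps, choosing each letter uniformly among the internal ones. Then return to $(H,S)$ by a shortest path. An agent started in $S$ ends outside $H$ with probability at most $(1-|\Sigma|^{-d})^k$. This is at most $2^{-L}$ for some $k=O(L)$. Finally, append an independent word from the distribution for $H$. ∎

We now prepare the proof of Proposition 2. For $x=(H,S,q)\in W$, put $\pi(x)=q$. For each letter $a$ internal at $(H,S)$, fix a triple $x\cdot a=(H\cdot a,S\cdot a,q')\in W$ with $q'\in\delta(q,a)$. For other letters, $x\cdot a$ is undefined. This extends to a partial action of words on $W$, and $\pi$ maps its paths to runs of $\mathcal A$.

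A *piece* from $p$ to $q$ is one of the following:

- a letter $a$ with $q\in\delta(p,a)$;
- a nonempty word $u$ such that, for some $x\in W$, the triple $x\cdot u$ is defined, $\pi(x)=p$ and $\pi(x\cdot u)=q$.

Write $S\xRightarrow{w,\,c}S'$ if every state of $S'\setminus\{f\}$ is reached from some state of $S$ by a chain of at most $c$ pieces whose concatenation is $w$. We call $c$ the *cost*. Since $f$ is absorbing, these relations compose and their costs add. We always have $S\xRightarrow{w,\,|w|}S\cdot w$, and $S\notin\mathcal K$ implies $S\cdot w\notin\mathcal K$.

Let $\varphi$ be the morphism that maps a word to its transition relation on $Q$ together with its partial action on $W$. Its image is a finite monoid.

A *factorization tree* for a nonempty word has the letters of the word as leaves, in order. Each inner node has either two children, or at least three children whose words have the same idempotent image under $\varphi$. Leaves have height $0$. Simon's theorem [12] states that every nonempty word has such a tree whose height is bounded in terms of the monoid alone.

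**Lemma 7.** *Let $C_0=1$ and $C_h=2C_{h-1}+3$. Suppose that $w$ has a factorization tree of height at most $h$, and that $S\notin\mathcal K$. Then $S\xRightarrow{w,\,c}S'$ for some $S'\notin\mathcal K$ and some $c\le C_h|w|^{h/(h+1)}$.*

*Proof.* We use induction on $h$. If $w$ is a letter, take $S'=S\cdot w$. If the root has two children, apply the induction hypothesis to each in turn.

Otherwise $w=w_1\cdots w_k$, and all the $w_i$ have the same idempotent image $e$. Put $n=|w|$ and $\ell=n^{h/(h+1)}$. Call a factor *long* if its length exceeds $\ell$, and *short* otherwise. Crossing a long factor $w_i$ by the induction hypothesis costs at most
$$C_{h-1}|w_i|^{1-1/h}\le C_{h-1}|w_i|\,\ell^{-1/h}=C_{h-1}|w_i|\,n^{-1/(h+1)}.$$
So crossing any collection of long factors in this way costs at most $C_{h-1}\ell$ in total. If there are at most two short factors, cross them letter by letter, at an extra cost of at most $2\ell$.

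Suppose there are at least three short factors. Let $w_i$ be the first and $w_j$ the last, so that $j\ge i+2$. Cross the long factors before $w_i$, obtaining a set $S_1\notin\mathcal K$. Put
$$
S_2=S_1\cdot e,\qquad
X=\{\pi(x): x\in W,\ x\cdot e=x,\ \pi(x)\in S_2\},\qquad
H=(X\cup\{f\})\cdot e.
$$
Then $S_2\notin\mathcal K$. Since $e$ is idempotent, we have $S_2\cdot e=S_2$, $H\cdot e=H$ and $H\subseteq S_2$. Each state of $X$ has a loop on every word with image $e$, so $X\subseteq H$.

Every state of $H\setminus\{f\}$ is reached from $S_1$ as follows. Read $w_i$ letter by letter to a state of $X$. Read $w_{i+1}\cdots w_{j-1}$, which has image $e$, as a single piece looping on that state. Then read $w_j$ letter by letter. This costs at most $2\ell+1\le3\ell$.

We claim that $(H,S_2)$ drains. Otherwise, let $x=(H,S_2,q)\in W$. The word $w_j$ labels a cycle of the pair graph at $(H,S_2)$, so all its letters are internal along this cycle. Hence $y=x\cdot e$ is defined and has the form $(H,S_2,q')$, with $q'\in S_2\setminus H$. By idempotence, $y\cdot e=y$. Thus $q'\in X\subseteq H$, a contradiction.

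Since $(H,S_2)$ drains and $S_2\notin\mathcal K$, we have $H\notin\mathcal K$. Starting from $H$, cross the long factors after $w_j$. The total cost is at most $(C_{h-1}+3)\ell\le C_h\ell$. ∎

*Proof of Proposition 2.* Let $h\ge1$ be the height bound from Simon's theorem. A set outside $\mathcal K$ contains a state other than $f$. Apply Lemma 7 to $S_0$. Every word of length $n$ then has a run from $I$ that ends outside $f$ and consists of at most $c=\lfloor C_hn^{h/(h+1)}\rfloor$ pieces.

A *schedule* consists of an initial state and at most $c$ entries. Each entry is a position in $\{0,\dots,n-1\}$ together with an element of $Q\cup W$. A schedule defines a resolver:

- at an entry $q\in Q$, it moves to $q$ on the next letter;
- from an entry $x\in W$ until the next entry, it occupies $\pi(x\cdot u)$, where $u$ is the word read since that entry;
- once an instruction is missing or impossible, it continues in a fixed arbitrary way.

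Each of the runs above is followed by the resolver of some schedule. There are at most $|Q|\,(n(|Q|+|W|)+1)^c$ schedules. By Lemma 1, there is a constant $C$ such that $T_{\mathcal A}(m)>n$ whenever $n\ge2$ and $\log m\ge Cn^{h/(h+1)}\log n$. The proposition follows for any $\gamma\in(0,1/h)$. ∎

## C Proofs of Section 4: Races

*Proof of Lemma 4.* For item 1, play $N$ blocks of the form $u_1\mathtt s\cdots u_R\mathtt s\#$, followed by $\mathtt e$. All stage words are drawn independently from a distribution that is optimal for $\mathcal G$ and horizon $t$.

A resolver starts either as a probe or as a runner. A probe survives only if it reaches $\top$ before $\mathtt e$, which has probability at most $N2^{-R}$. Conditionally on the past, a runner that starts a stage in $I$ acts as a resolver of $\mathcal G$ during that stage. It therefore ends the stage in *out* with probability at least $1-\eta$. So each block removes it with conditional probability at least $(1-\eta)^R$, and it survives with probability at most $e^{-N(1-\eta)^R}$.

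For items 2 and 3, suppose $v_{\mathcal G}(n)\ge\eta$. The agent chooses each role with probability $\frac12$. As a runner, it uses in each stage an independent copy of a mixed resolver that is optimal for $\mathcal G$ and horizon $n$.

Fix a word of length $n$. If it contains no $\mathtt e$, the probe survives surely, and both bounds hold. Otherwise, let $R_1,\dots,R_N$ be the numbers of letters $\mathtt s$ in the blocks completed before the first $\mathtt e$. The probe and the runner survive with probabilities at least
$$
1-\prod_{i=1}^N(1-2^{-R_i})\qquad\text{and}\qquad\prod_{i=1}^N\bigl(1-(1-\eta)^{R_i}\bigr),
$$
respectively. For $\eta=\frac12$ these sum to $1$, which proves item 2.

For item 3, put $r=\ln(2n)/\eta>1$. If some $R_i\le r$, the probe survives with probability at least $2^{-r}$. Otherwise the runner survives with probability at least $1-ne^{-\eta r}=\frac12$. In both cases the agent survives with probability at least $2^{-r-1}$. ∎

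*Proof of Theorem 4.* Define a coin automaton $\mathcal H$ over $\{\mathtt s,\#,\mathtt e\}$. An agent starts as a probe or as a runner, and the probe is the one of Section 4. The runner tosses a coin at each $\mathtt s$ and counts the tails in the current block, up to two. At $\#$, it goes to the target if it has seen at most one tail, and otherwise resets its count. At $\mathtt e$, it goes to $\top$.

In a block with $R$ letters $\mathtt s$, the probe escapes with probability $2^{-R}$, and the runner is removed with probability $a_R=(R+1)2^{-R}$.

Play $(\mathtt s^R\#)^N\mathtt e$ with $N=\lceil2^R\ln R/R\rceil$. For large $R$, this word has length at most $4^R$, so
$$v_{\mathcal H}(4^R)\le\max(N2^{-R},e^{-Na_R})=O(\log R/R).\tag{2}$$

For a lower bound, choose each role with probability $\frac12$, and fix a word of large length $n$. If it has no $\mathtt e$, the probe survives. Otherwise, let $R_1,\dots,R_N$ be the sizes of the blocks completed before the first $\mathtt e$. The blocks with $R_i>2\log n$ contribute at most $\frac14$ to $\sum_i a_{R_i}$.

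If the other blocks also contribute at most $\frac14$, the runner survives with probability at least $\frac12$. If they contribute more, then $\sum_i2^{-R_i}\ge1/(8\log n+4)$, and the probe escapes with probability $\Omega(1/\log n)$. Therefore
$$v_{\mathcal H}(n)=\Omega(1/\log n).\tag{3}$$

Let $\mathcal G=\mathsf R(\mathcal H)$. By (3) and Lemma 4(3), $\lambda_{\mathcal G}(n)=O(\log^2n)$. Lemma 3(2) then gives $T_{\widehat{\mathcal G}}(m)\ge2^{\Omega(\sqrt{\log m})}$.

For the upper bound, let $L$ be a large integer and $t=4^{\lceil\sqrt L\rceil}$. By (2), $\eta=v_{\mathcal H}(t)=O(\log L/\sqrt L)$. Apply Lemma 4(1) with $R=2L$ and
$$N=\lceil L(1-\eta)^{-2L}\rceil=2^{O(\sqrt L\log L)}.$$
This gives $v_{\mathcal G}(n)\le2^{-L}$ for some $n\le2^{O(\sqrt L\log L)}$. By Lemma 3(1), $T_{\widehat{\mathcal G}}(m)\le2^{O(\sqrt{\log m}\,\log\log m)}$. ∎

## D Proofs of Section 5: Arbitrary exponents

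*Proof of Lemma 5.* Put $x=1/(1-s+\theta)$, so that $0<x<1$ and
$$x\theta=1-x+xs=r.$$
Let $n$ be large and $\ell=\lceil n^x\rceil$. Write $\lambda$ for $\lambda_{\mathsf A(\mathcal G,\mathcal H)}$. Call an agent a runner if it starts in $I_{\mathcal G}$, and a probe otherwise.

For item 1, play $N=\lfloor n/(2\ell+1)\rfloor$ blocks, separated by $\#$ and followed by $\mathtt e$. Each block consists of a word for $\mathcal G$ and a word for $\mathcal H$. All these words are drawn independently from optimal distributions for horizon $\ell$.

A runner survives with probability at most $v_{\mathcal G}(\ell)^N$. A probe that keeps waiting is removed by $\mathtt e$. A probe that enters $\mathcal H$ does so before seeing the letters of that block, so it survives with conditional probability at most $v_{\mathcal H}(\ell)$. Thus
$$\lambda(n)\ge\min\bigl(N\lambda_{\mathcal G}(\ell),\lambda_{\mathcal H}(\ell)\bigr)\ge n^{r-o(1)}.$$

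For item 2, the agent chooses each role with probability $\frac12$.

- As a probe, it draws $i$ uniformly from $\{0,\dots,n\}$. If $i=0$, it waits forever. Otherwise it enters $\mathcal H$ at the start of the $i$-th block and plays optimally for horizon $\ell$.
- As a runner, it draws a horizon uniformly from $\{1,\dots,n\}$ at the start of each block, and plays optimally in $\mathcal G$ for that horizon. Its choices in different blocks are independent.

Fix a word of length $n$. If it has no $\mathtt e$, the agent survives with probability at least $1/(2n+2)$. Otherwise, cut the prefix before the first $\mathtt e$ at the letters $\#$, obtaining blocks of lengths $n_1,\dots,n_N$.

If some $n_i\le\ell$, the agent survives with probability at least $v_{\mathcal H}(\ell)/(2n+2)$. If all $n_i>\ell$, then $N\le n/\ell$, and it survives with probability at least $\frac12\prod_i(v_{\mathcal G}(n_i)/n)$.

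In this last case, fix $\epsilon>0$ with $s+\epsilon<1$. For large $n$, we have $\lambda_{\mathcal G}(n_i)\le n_i^{s+\epsilon}\le n_i\ell^{s+\epsilon-1}$. Hence
$$\sum_i\bigl(\lambda_{\mathcal G}(n_i)+\log n\bigr)\le n\ell^{s+\epsilon-1}+(n/\ell)\log n\le n^{r+\epsilon}+n^r\log n.$$
Also $\lambda_{\mathcal H}(\ell)\le n^{r+o(1)}$. Since $\epsilon$ is arbitrary, $\lambda(n)\le n^{r+o(1)}$. ∎

*Proof of Lemma 6.* Take disjoint copies of $\mathcal A$ and $\mathcal B$, with disjoint alphabets. Add $\top$, a new target $f$ and a letter $\mathtt e$. The initial states are those of both automata.

States of $\mathcal A$ ignore the letters of $\mathcal B$. A letter of $\mathcal A$ sends $f_{\mathcal B}$ to any initial state of $\mathcal B$, and sends the other states of $\mathcal B$ to $\top$. The letter $\mathtt e$ sends $f_{\mathcal A}$ and $f_{\mathcal B}$ to $f$, and the other states of the two automata to $\top$.

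For the upper bound, Controller follows an optimal strategy in $\mathcal A$ and then plays $\mathtt e$. Before each of these letters, he gathers the agents of $\mathcal B$ in $f_{\mathcal B}$. This takes at most $(T_{\mathcal A}(m)+1)(T_{\mathcal B}(m)+1)$ rounds.

For the lower bound, take integers $a\le T_{\mathcal A}(m)$ and $b\le T_{\mathcal B}(m)$. Agents places $m$ agents in each automaton. In $\mathcal A$, it prevents synchronization with fewer than $a$ letters of $\mathcal A$. In $\mathcal B$, after every restart, it prevents synchronization with fewer than $b$ letters of $\mathcal B$.

To keep all agents out of $\top$, Controller must play at least $b$ new letters of $\mathcal B$ before each letter of $\mathcal A$. He must also play at least $a$ letters of $\mathcal A$ before $\mathtt e$. He cannot win without $\mathtt e$, so he needs at least $ab$ rounds. ∎

## E Proofs of Section 6: Hardness

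*Proof of Proposition 5.* We reduce from the following game. We are given complete deterministic automata $D_1,\dots,D_k$ over $\Gamma\cup\{0,1\}$. In each round, player $\exists$ chooses a letter of $\Gamma$, and player $\forall$ answers with a bit. Player $\exists$ wins if, after some number of complete rounds, the word played is accepted by every $D_i$.

Deciding the winner is EXPTIME-hard, by the alternating form of Kozen's construction [10] and the equality APSPACE = EXPTIME [3]. Indeed, let $\exists$ write the successive configurations of an alternating polynomial-space machine with binary branching, including the choices made at existential configurations. The bit answering the last letter of a universal configuration selects its successor, and all other bits are ignored. Polynomially many automata of polynomial size check the format, the evolution of each tape cell, and acceptance.

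Build $\mathcal A$ over $\Gamma\cup\{0,1,\#\}$. Its states are those of the $D_i$, together with $c,c_0,c_1$, *rest*, $\top$ and $f$. The set $I$ consists of $c$ and the initial states of the $D_i$. The transitions are as follows.

- An agent in $D_i$ follows $D_i$. At $\#$, it moves to $f$ from an accepting state, and to $\top$ otherwise.
- From $c$, a letter of $\Gamma$ leads to $c_0$ or $c_1$. From $c_b$, the bit $b$ leads to $c$.
- All remaining transitions from $c,c_0,c_1$ and *rest* on letters other than $\#$ lead to *rest*.
- At $\#$, the state $c$ leads to $f$, while $c_0,c_1$ and *rest* lead to any state of $I$.

Suppose $\exists$ wins. The game has finitely many positions, so $\exists$ can win within some number $d$ of rounds. In one *attempt*, play this strategy against independent fair bits until all the $D_i$ accept, and then play $\#$.

An agent starting the attempt in some $D_i$ is removed. An agent starting in $c$ is removed with probability at least $2^{-d}$, and otherwise returns to $I$. Independent attempts give $v_{\mathcal A}(j(2d+1))\le(1-2^{-d})^j$. By Lemma 2, $T_{\mathcal A}(m)=O(\log m)$.

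Suppose $\forall$ wins. Let $\rho$ be the resolver that always starts and restarts in $c$, and chooses between $c_0$ and $c_1$ according to a winning strategy of $\forall$. Let $w$ be a word of length $n$ that $\rho$ does not survive.

Then $\rho$ is removed by a letter $\#$ that ends a maximal $\#$-free factor $u$ of $w$. This factor is a play consistent with the strategy of $\forall$, so some $D_i$ rejects it. The resolver that follows $\rho$ up to the start of $u$, and enters $D_i$ there, reaches $\top$.

There are at most $nk$ choices of a starting position and an index $i$. By Lemma 1, $T_{\mathcal A}(nk+1)>n$ for all $n$. Thus $T_{\mathcal A}(m)=\Omega(m)$, which is not $O(\log m)$. ∎
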